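\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\bS{\mathbb{S}}
\def\O{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\gl{\mathfrak{gl}}
\def\cdh{\mathrm{cdh}}
\def\uO{\underline{\Omega}}
\def\tX{\widetilde{X}}
\def\tK{\widetilde{K}}
\def\git{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
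\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Grothendieck groups of polynomial Hall categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanov and Sandvik conjectured that the Grothendieck ring of the polynomial Hall category of any quiver is its cohomological Hall algebra. We prove that this holds if and only if no vertex lies on two distinct oriented cycles. For every other quiver the Grothendieck group has uncountable rank. The extra classes come from rings of matrix invariants, which we show can have nonzero negative K-theory and projective modules that are not stably free.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q=(Q_0,Q_1)$ be a finite quiver. For a dimension vector $d$ write $\cX_d=[R_d/G_d]$ for the stack of complex representations of $Q$ and $A_d=\C[R_d]^{G_d}$ for its ring of functions. Polynomial Schur functors of the tautological bundles generate a thick subcategory $\cC_d\subset\Perf(\cX_d)$. Khovanov and Sandvik \cite{KhS26} give $\cC_Q=\bigoplus_d\cC_d$ a monoidal structure and call it the polynomial Hall category. They construct a ring homomorphism
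$$\Phi:\cH_Q\to K_0(\cC_Q)$$
from the cohomological Hall algebra and conjecture that it is always an isomorphism \cite[Conj. B]{KhS26}. We decide this conjecture for every quiver.

\begin{Theorem}\label{thm:main1}
The following are equivalent.
\begin{enumerate}
\item The map $\Phi$ is an isomorphism.
\item For every $d$, all finitely generated projective $A_d$-modules are stably free.
\item No vertex of $Q$ lies on two distinct oriented cycles.
\end{enumerate}
If these conditions fail then $K_0(\cC_d)$ has uncountable rank for some $d\in\{0,15\}^{Q_0}$.
\end{Theorem}

Here an oriented cycle visits no vertex twice and is taken up to rotation. Loops count as cycles, so the conjecture already fails for one vertex with two loops.

\subsection{Cohomological Hall algebras}\label{sec:coha}

The algebra $\cH_Q=\bigoplus_dH^*(\cX_d,\Z)$ was introduced by Kontsevich and Soibelman \cite{KoS11}. As a group it has a basis of products of Schur polynomials, and $\Phi$ sends these to the classes of the corresponding Schur bundles. The product on $\cC_Q$ is the Hall convolution of P\u{a}durariu \cite{Pad23} twisted by a line bundle. By \cite[Thm. A]{KhS26} the map $\Phi$ is a split injection of rings for every $Q$ and an isomorphism when $Q$ is acyclic.

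Since $\cH_Q$ is countable, Theorem \ref{thm:main1} shows that no other choice of $\Phi$ can repair the conjecture. One can instead shrink the category. In Section \ref{sec:dense} we note that the triangulated subcategory generated by the Schur bundles is monoidal and has Grothendieck ring $\cH_Q$. Theorem \ref{thm:main1} then determines when this subcategory is idempotent complete.

\subsection{Matrix invariants}

When $Q$ has one vertex and $m$ loops we write $A_{m,n}$ for the ring $A_n$. This is the ring of invariants of $m$ matrices of size $n$ under simultaneous conjugation. We set $X_{m,n}=\Spec A_{m,n}$. All our counterexamples are deduced from the following result.

\begin{Theorem}\label{thm:main2}
Suppose $n\ge5$ and $m\ge2n-1$. Then $H^2_\cdh(X_{m,n},\Omega^1)\ne0$. Moreover $K_{-1}(A_{m,n})\ne0$ and $K_0(A_{m,n})$ has uncountable rank.
\end{Theorem}

By contrast, projective modules over the invariant ring of a linear torus action are free, by Gubeladze \cite{Gub89}. This applies to $A_d$ whenever all $d_i\le1$.

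The passage from cdh cohomology to K-theory rests on a formula of Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW13}, recalled in the appendix. Our contribution is the nonvanishing. We show that if $H^2_\cdh(X_{m,n},\Omega^1)$ were zero then certain invariants of a pair of modules $(M',M'')$ would be linear combinations of traces on $M'$, with coefficients depending only on $M'\oplus M''$. The cohomology ring of $GL_2\times GL_{n-2}$ provides an invariant which is not of this form.

\subsection{Du Bois complexes}

The same groups are computed by the Du Bois complexes $\uO^p_X$. For toric varieties and finite quotient singularities these complexes are concentrated in degree zero, so such varieties are pre-$k$-Du Bois for all $k$ in the sense of \cite{SVV23}. Theorem \ref{thm:main2} shows that moduli spaces of bundles behave differently.

\begin{Corollary}\label{cor:bundles}
Let $F$ be a stable bundle of rank at least $3$ on a smooth projective complex curve of genus at least $2$. Let $X$ be the moduli space of semistable bundles containing $F^{\oplus5}$. Then $\uO^1_X$ has nonzero second cohomology at the point $F^{\oplus5}$. In particular $X$ is not pre-$1$-Du Bois.
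\end{Corollary}

\subsection{Cyclic quivers}

The category $\cC_d$ is a direct sum of categories $\Perf(\Lambda_{d,N})$, where $\Lambda_{d,N}$ is the endomorphism algebra of the sum of the polynomial Schur bundles of degree $N$. The positive half of Theorem \ref{thm:main1} reduces to the next statement.

\begin{Theorem}\label{thm:main3}
If $Q$ is an oriented cycle then $\Lambda_{d,N}$ has finite global dimension for all $d$ and $N$.
\end{Theorem}

The proof follows the strategy of \v{S}penko and Van den Bergh \cite{SVdB17}. They use complexes obtained from Weyman's geometric technique \cite{Wey03} to move a weight into a prescribed convex set. Their sets are built from zonotopes, while ours is a simplex. The new point is a choice of complexes for which the process terminates.

\section{Polynomial Hall categories}

We work over $\C$ unless another field is mentioned.

\subsection{Schur bundles}

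Fix vector spaces $V_i$ of dimension $d_i$ and set
$$R_d=\bigoplus_{(i\to j)\in Q_1}\Hom(V_i,V_j),\qquad G_d=\prod_{i\in Q_0}GL(V_i).$$
A dominant weight $\mu$ consists of a sequence of integers $\mu^i=(\mu^i_1\ge\dots\ge\mu^i_{d_i})$ for each vertex. Its degree $|\mu|$ is the sum of all the entries, and it is \emph{polynomial} if no entry is negative. Put $V_\mu=\bigotimes_i\bS_{\mu^i}V_i$ and let $\cE_\mu=V_\mu\otimes\O$ be the associated bundle on $\cX_d$. By definition $\cC_d$ is the thick subcategory generated by the $\cE_\lambda$ with $\lambda$ polynomial. The map $\Phi$ is an isomorphism exactly when their classes form a basis of $K_0(\cC_d)$ for all $d$.

Since $R_d$ is affine and $G_d$ is reductive, each $\cE_\mu$ is projective in the abelian category of coherent sheaves on $\cX_d$. A morphism $\cE_\lambda\to\cE_\mu$ is an equivariant polynomial map $R_d\to\Hom(V_\lambda,V_\mu)$. Scalars act trivially on $R_d$, so there are no nonzero morphisms unless $|\lambda|=|\mu|$.

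\subsection{Algebras of covariants}

Let $\cT_N$ be the sum of the $\cE_\lambda$ over the finitely many polynomial $\lambda$ of degree $N$, and let $\Lambda_{d,N}=\End(\cT_N)$. The remarks above give
\begin{equation}\label{eq:sum}
\cC_d\cong\bigoplus_{N\ge0}\Perf(\Lambda_{d,N}),\qquad K_0(\cC_d)\cong\bigoplus_{N\ge0}K_0(\Lambda_{d,N}).
\end{equation}
Note that $\Lambda_{d,0}=A_d$. In general $\Lambda_{d,N}$ is a finite $A_d$-module and hence noetherian. It is graded by the degree of polynomial maps. By Schur's lemma its degree zero part is a product of copies of $\C$, one for each summand of $\cT_N$.

\begin{Lemma}\label{lem:regular}
Let $\Lambda=\bigoplus_{j\ge0}\Lambda^j$ be a noetherian graded algebra such that $\Lambda^0$ is a finite product of copies of $\C$. Suppose the right module $\Lambda^0=\Lambda/\Lambda^{>0}$ has finite projective dimension. Then $\Lambda$ has finite global dimension and $K_0(\Lambda^0)\to K_0(\Lambda)$ is an isomorphism.
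\end{Lemma}
\begin{proof}
The groups $\Tor_j^\Lambda(\Lambda^0,M)$ give the generators in the minimal resolution of a finitely generated graded left module $M$. So the graded global dimension is finite. The ungraded global dimension exceeds it by at most one \cite[Ch. A.II.8]{NVO82}. The last claim holds for every nonnegatively graded regular noetherian ring \cite[Thm. XII.3.1]{Bas68}.
\end{proof}

\subsection{Strongly connected components}

Let $C_1,\dots,C_s$ be the strongly connected components of $Q$, viewed as full subquivers. Number them so that there is no arrow from $C_j$ to $C_k$ when $j>k$. We write $\Lambda_{d,N}(C_j)$ for the algebra attached to $C_j$ and the restriction of $d$.

\begin{Lemma}\label{lem:components}
There is an isomorphism
$$K_0(\Lambda_{d,N})\cong\bigoplus_{N_1+\dots+N_s=N}K_0\big(\Lambda_{d,N_1}(C_1)\otimes\dots\otimes\Lambda_{d,N_s}(C_s)\big)$$
which matches the classes of Schur bundles.
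\end{Lemma}
\begin{proof}
Let $B_k$ be the set of vertices of $C_k,\dots,C_s$ and let $|\lambda|_k$ be the sum of the entries of $\lambda$ at these vertices. Scaling the $V_i$ with $i\in B_k$ by $t$ multiplies the arrows entering $B_k$ by $t$ and fixes the other arrows. Hence a morphism $\cE_\lambda\to\cE_\mu$ is homogeneous of degree $|\mu|_k-|\lambda|_k$ in the arrows entering $B_k$. It vanishes unless all these numbers are nonnegative. If they are all zero then it does not involve the arrows between different components.

Thus $\Lambda_{d,N}$ is block triangular, and its diagonal blocks are the tensor products in the statement. The off-diagonal blocks form a nilpotent ideal, which does not affect $K_0$.
\end{proof}

Every arrow inside a component lies on an oriented cycle. So condition (3) of Theorem \ref{thm:main1} says that each $C_j$ is either a vertex without arrows or an oriented cycle. Any other strongly connected quiver has more arrows than vertices.

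\subsection{A dense subcategory}\label{sec:dense}

Let $\cC_Q^\circ\subset\cC_Q$ be the strictly full triangulated subcategory generated by the polynomial Schur bundles, without adding direct summands.

\begin{Proposition}\label{prop:dense}
For every quiver, $\cC_Q^\circ$ is a monoidal subcategory and $K_0(\cC_Q^\circ)\cong\cH_Q$. It equals $\cC_Q$ if and only if $\Phi$ is an isomorphism.
\end{Proposition}
\begin{proof}
Every object of $\cC_Q$ is a summand of an object of $\cC_Q^\circ$. By Thomason's theorem on dense subcategories \cite[Sect. 2]{Tho97}, the map $K_0(\cC_Q^\circ)\to K_0(\cC_Q)$ is injective, and an object lies in $\cC_Q^\circ$ exactly when its class lies in the image. This image is the image of $\Phi$, which is a subring isomorphic to $\cH_Q$ by \cite[Thm. A]{KhS26}.
\end{proof}

\section{Cyclic quivers}\label{sec:cyclic}

In this section $Q$ has vertex set $\Z/r$, with $r\ge1$, and arrows $x_i:V_i\to V_{i+1}$. We assume that all $d_i\ge1$. Fix $N$, write $\Lambda=\Lambda_{d,N}$, and consider the exact functor $F=\Hom(\cT_N,-)$ from coherent sheaves on $\cX_d$ to right $\Lambda$-modules. We will show that every $F(\cE_\mu)$ has finite projective dimension. For polynomial $\mu$ this module is projective or zero.

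\subsection{Arcs}

For a dominant weight $\mu$ let $m_i(\mu)$ be the last entry of $\mu^i$ and let $k_i(\mu)$ be the number of times it occurs in $\mu^i$.

Suppose $\mu$ is not polynomial. Each vertex $i_0$ with $m_{i_0}(\mu)<0$ determines an \emph{arc} $\{i_0,i_0+1,\dots\}$, which stops just before the first vertex with $m_i(\mu)>0$. If there is no such vertex the arc is all of $\Z/r$. Let $b(\mu)$ be the smallest size of an arc, and put
$$a(\mu)=\sum_i\max(0,-m_i(\mu)),\qquad k(\mu)=\min_ik_i(\mu).$$
We write $\nu\prec\mu$ if $\nu$ is polynomial, or if it is not and $(a,b,k)(\nu)$ is lexicographically smaller than $(a,b,k)(\mu)$.

\subsection{An exact complex}

Fix a non-polynomial $\mu$ and an arc $J$ of size $b(\mu)$ starting at $i_0$. Abbreviate $m_i=m_i(\mu)$, so that $\sum_{i\in J}m_i<0$. On $Y=\prod_{i\in J}\P(V_i)$ we have tautological lines $\ell_i\subset V_i$ and quotients $\cQ_i=V_i/\ell_i$. For $i\notin J$ set $\ell_i=0$ and $\cQ_i=V_i$. Let $\bar\mu^i$ be $\mu^i$ with its last entry removed and define
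$$\cW=\bigotimes_{i\in J}\big(\bS_{\bar\mu^i}\cQ_i\otimes\ell_i^{m_i}\big)\otimes\bigotimes_{i\notin J}\bS_{\mu^i}V_i.$$
Let $Y^+\subset R_d\times Y$ be the locus where $x_i(\ell_i)\subset\ell_{i+1}$ for all $i$, and let $p:Y^+\to R_d$ be the projection.

\begin{Lemma}\label{lem:vanish}
If $\lambda$ is polynomial then $R\Hom(\cE_\lambda,Rp_*\cW)=0$.
\end{Lemma}
\begin{proof}
Write $Y=G_d/P$ and choose a Levi subgroup $L\subset P$. Let $\mathfrak u$ be the Lie algebra of the unipotent radical. Let $R^+$ and $W$ be the fibers of $Y^+$ and $\cW$ at the base point. Since $[Y^+/G_d]=[R^+/P]$, the groups in question are computed by the $L$-invariants in the Lie algebra cohomology complex
$$\textstyle\bigwedge^\bullet\mathfrak u^*\otimes V_\lambda^*\otimes W\otimes\C[R^+].$$
Consider the central cocharacter of $L$ which scales the lines $\ell_i$ and fixes their complements. Its weights on $\mathfrak u$, $R^+$ and $V_\lambda$ are nonnegative. Its weight on $W$ is $\sum_{i\in J}m_i<0$. So there are no invariants.
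\end{proof}

The subbundle $Y^+\subset R_d\times Y$ is the kernel of a surjection onto $\bigoplus_{i\in J}\ell_i^{-1}\otimes\cQ_{i+1}$. So $\cW|_{Y^+}$ has a Koszul resolution whose terms are
$$\cW_c=\cW\otimes\bigotimes_{i\in J}\Big(\ell_i^{c_i}\otimes\textstyle\bigwedge^{c_i}\cQ_{i+1}^*\Big)$$
in degree $-|c|=-\sum_ic_i$. Here $c_i\ge0$, and we set $c_i=0$ for $i\notin J$. Pushing forward expresses $Rp_*\cW$ as an iterated cone of shifts of projective sheaves. It is therefore represented by a bounded complex $\mathcal K_\mu$ with
\begin{equation}\label{eq:complex}
\mathcal K_\mu^j=\bigoplus_{q-|c|=j}H^q(Y,\cW_c)\otimes\O.
\end{equation}
By Lemma \ref{lem:vanish} the complex $F(\mathcal K_\mu)$ is exact.

\subsection{The terms of the complex}

The summands $\cE_\nu$ of \eqref{eq:complex} are found one vertex at a time, using Pieri's rule and Bott's theorem \cite[Sect. 2.3 and 4.1]{Wey03}. If $i\notin J$ then $\nu^i$ is obtained from $\mu^i$ by subtracting $1$ from $c_{i-1}$ distinct entries. If $i\in J$ we first subtract $1$ from $c_{i-1}$ distinct entries of $\bar\mu^i$ to get a nonincreasing sequence $\alpha$. Then
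\begin{equation}\label{eq:bott}
\nu^i=(\alpha_1,\dots,\alpha_{d_i-1-q_i},\ m_i+c_i-q_i,\ \alpha_{d_i-q_i}+1,\dots,\alpha_{d_i-1}+1),
\end{equation}
where $0\le q_i<d_i$ is such that this sequence is nonincreasing. If there is no such $q_i$ then $\alpha$ contributes nothing. The resulting summand lies in degree $\sum_{i\in J}(q_i-c_i)$. Taking $c=0$ gives $\cE_\mu$ in degree zero.

Fix one such summand. For $i\in J$ let $s_i$ be the number of lowered entries of $\bar\mu^i$ which were equal to $m_i$. Clearly
\begin{equation}\label{eq:s}
s_i\le c_{i-1}\qquad\text{and}\qquad s_i<k_i(\mu).
\end{equation}

\begin{Lemma}\label{lem:bott}
For $i\in J$ we have $m_i(\nu)\ge m_i$, and one of the following holds.
\begin{itemize}
\item[(A)] $q_i=c_i=s_i$.
\item[(B)] The entry $m_i$ occurs exactly $s_i$ times in $\nu^i$.
\end{itemize}
\end{Lemma}
\begin{proof}
Drop the index $i$ and subtract $m_i$ from all entries. Then $\alpha$ ends with $s$ entries equal to $-1$ and its other entries are nonnegative. The middle entry $c-q$ of \eqref{eq:bott} is nonnegative: this is clear if $q=0$, and otherwise it is at least the entry which follows it. So no entry $-1$ can precede it. Hence $q\ge s$, all entries of $\nu$ are nonnegative, and the last $s$ of them are zero.

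If $q>s$ then the entry before these zeros is $\alpha_j+1$ for some $\alpha_j\ge0$, and we get (B). If $q=s$ then that entry is $c-s$. We get (A) if it is zero and (B) if it is positive.
\end{proof}

\begin{Proposition}\label{prop:terms}
Every summand $\cE_\nu$ of $\mathcal K_\mu$ either satisfies $\nu\prec\mu$, or has $\nu=\mu$ and lies in degree zero.
\end{Proposition}
\begin{proof}
The last entries at vertices of $J$ do not decrease. Outside $J$ only the vertex following $J$ can change, and there a positive last entry drops by at most one. So no term of the sum defining $a$ increases.

Suppose first that $m_i(\nu)>m_i$ for some $i\in J$. If $a(\nu)<a(\mu)$ we are done. Otherwise the negative last entries are unchanged, so $m_{i_0}(\nu)<0$, $m_i=0$ and $m_i(\nu)>0$. The arc of $\nu$ starting at $i_0$ then stops before $i$. Thus $b(\nu)<b(\mu)$.

Now suppose that $m_i(\nu)=m_i$ for all $i\in J$. Then (B) reads $k_i(\nu)=s_i$, which forces $s_i\ge1$. If $J\ne\Z/r$ then $c_{i_0-1}=0$, so $s_{i_0}=0$. Hence (A) holds at $i_0$ and $c_{i_0}=0$. Continuing along $J$ we find that $c=0$, which gives $\cE_\mu$ in degree zero.

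It remains to treat $J=\Z/r$. Here $a$ and $b$ are unchanged. If (A) holds at every vertex then \eqref{eq:s} gives $c_i=s_i\le c_{i-1}$ all around the cycle, so $s_i=c_{i-1}$. Thus only entries equal to $m_i$ were lowered, and \eqref{eq:bott} restores them. We get $\nu=\mu$, in degree $\sum(q_i-c_i)=0$.

If (A) fails somewhere, choose $j$ with $k_j(\mu)=k(\mu)$ and let $i$ be the first of $j,j+1,\dots$ where it fails. At each earlier vertex $h$ in this list we have $s_{h+1}\le c_h=s_h$. Therefore
$$k(\nu)\le k_i(\nu)=s_i\le s_j<k_j(\mu)=k(\mu),$$
and $\nu\prec\mu$.
\end{proof}

\subsection{Global dimension}

\begin{Proposition}\label{prop:cyclic}
The right $\Lambda$-module $\Lambda^0$ has finite projective dimension.
\end{Proposition}
\begin{proof}
We first show by induction on $\prec$ that each $F(\cE_\mu)$ has finite projective dimension. By Proposition \ref{prop:terms} and the induction hypothesis, this is true of all terms of the bounded exact complex $F(\mathcal K_\mu)$ outside degree zero. So it is true of the term in degree zero, and hence of its summand $F(\cE_\mu)$.

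Now $\Lambda^0=F(\cT_N\otimes\O_0)$, where $\O_0$ is the structure sheaf of the origin in $R_d$. The Koszul complex gives a finite resolution of $\cT_N\otimes\O_0$ by sums of bundles $\cE_\mu$. Applying $F$ proves the claim.
\end{proof}

Together with Lemma \ref{lem:regular} this proves Theorem \ref{thm:main3} when all $d_i\ge1$. If some $d_i=0$ then the support of $d$ is acyclic. In that case the proof of Lemma \ref{lem:components} shows that $\Lambda_{d,N}$ is triangular with semisimple diagonal blocks, so it again has finite global dimension.

\section{Matrix invariants}\label{sec:matrix}

In this section we fix $n\ge5$ and $m\ge2n-1$ and show that $H^2_\cdh(X_{m,n},\Omega^1)\ne0$. The properties of cdh cohomology that we use are listed in Appendix \ref{sec:cdh}.

\subsection{Strata}

Write $X_k=X_{m,k}$ and $X=X_n$. Points of $X_k$ correspond to semisimple $k$-dimensional modules over the free algebra on $m$ generators. Let $P_k\subset\gl_k^m$ and $U_k\subset X_k$ be the open sets of simple modules. Then $P_k\to U_k$ is a principal $PGL_k$-bundle. By Procesi \cite{Pro76}, invariants are polynomials in the traces of words in the $m$ matrices. Likewise every covariant $\gl_k^m\to\gl_k$ is a linear combination of words with invariant coefficients.

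Let $S=X\setminus U_n$ with its reduced structure. Direct sum maps between the spaces $X_k$ are finite, because they are graded and only the origin maps to the origin. Consider in particular
$$\sigma:X_2\times X_{n-2}\to X,\qquad Z=\sigma(U_2\times U_{n-2}).$$
The complement $S'=S\setminus Z$ is the union of the images of the direct sum maps for the other nontrivial partitions of $n$. So $S'$ is closed and $Z$ is open in $S$. Since $2\ne n-2$, the map $\sigma$ is injective on $\sigma^{-1}(Z)=U_2\times U_{n-2}$. Hence $\sigma$ is the normalization of the closure $\overline Z$.

\subsection{An alternating invariant}

Let $\tau_j\in\bigwedge^j\gl_k^*$ be the antisymmetrization of $\tr(x_1\cdots x_j)$. It vanishes if $j$ is even, and by the Amitsur--Levitzki theorem it vanishes if $j\ge2k$. The invariant ring $(\bigwedge\gl_k^*)^{GL_k}\cong H^*(GL_k,\C)$ is the exterior algebra on $\tau_1,\tau_3,\dots,\tau_{2k-1}$ (see \cite{Kos58}).

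Denote these forms by $\tau_j'$ on $\gl_2$ and by $\tau_j''$ on $\gl_{n-2}$. Define a function on $X_2\times X_{n-2}$ by
\begin{equation}\label{eq:f}
f(x',x'')=(\tau_1'\wedge\tau_3'\wedge\tau_{2n-5}'')\big(x_1'\oplus x_1'',\dots,x_{2n-1}'\oplus x_{2n-1}''\big).
\end{equation}
For an $n\times n$ matrix $y$ let $\tr'(y)$ be the trace of its upper left $2\times2$ block.

\begin{Lemma}\label{lem:f}
The function $f$ vanishes outside $U_2\times U_{n-2}$. There is no covariant $c:\gl_n^m\to\gl_n$ such that $f(x',x'')=\tr'c(x'\oplus x'')$ for all $x',x''$.
\end{Lemma}
\begin{proof}
The form $\tau_3'$ vanishes on diagonal matrices. The form $\tau_{2n-5}''$ vanishes on block diagonal matrices with blocks of size at most $n-3$. This proves the first claim.

If $c$ exists then Procesi's theorem gives
$$f(x',x'')=\sum_wh_w\cdot\tr w(x').$$
Here $w$ runs over words, including the empty word, and each $h_w$ is a polynomial in the functions $\tr u(x')+\tr u(x'')$ for words $u$. Take the component of this identity which is multilinear in the first $2n-1$ matrices and independent of the others, and antisymmetrize it. Products of traces become wedge products of the forms $\tau_j$, up to scalars. Since $\tau_j'=0$ for $j\ne1,3$, we obtain
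$$\tau_1'\wedge\tau_3'\wedge\tau_{2n-5}''\in B+B\tau_1'+B\tau_3',$$
where $B$ is the algebra generated by the sums $\tau_j'+\tau_j''$.

The invariant ring of $\bigwedge(\gl_2\oplus\gl_{n-2})^*$ is the exterior algebra on $\tau_1'$, $\tau_3'$ and the sums $\tau_j'+\tau_j''$ with $j=1,3,\dots,2n-5$. So it is free over $B$ with basis $1,\tau_1',\tau_3',\tau_1'\wedge\tau_3'$. As $2n-5\ge5$ we have $\tau_{2n-5}'=0$, so $\tau_{2n-5}''$ is a nonzero element of $B$. This is a contradiction.
\end{proof}

\subsection{Blowing up}\label{sec:blowup}

Let $\pi:\tX\to X$ be the blow-up of $S$. Let $E=\pi^{-1}(S)$ and $E^\circ=\pi^{-1}(Z)$, with reduced structures. Near $Z$ this is the first step of Kirwan's desingularization \cite{Kir85}, and we describe it directly.

Take $(x',x'')\in P_2\times P_{n-2}$, with corresponding simple modules $M',M''$ and image $z\in Z$. The normal space to the orbit of $x'\oplus x''$ is the sum of
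\begin{gather*}
T^0=\Ext^1(M',M')\oplus\Ext^1(M'',M''),\\
T^+=\Ext^1(M'',M'),\qquad T^-=\Ext^1(M',M'').
\end{gather*}
Both $T^+$ and $T^-$ have dimension $e=2(n-2)(m-1)$. We lift $T^0$, $T^+$ and $T^-$ to spaces of tuples of matrices supported in the diagonal, upper right and lower left blocks respectively. The stabilizer $\C^\times\subset PGL_n$ acts on them with weights $0$, $1$ and $-1$. The quotient $K=(T^+\oplus T^-)\git\C^\times$ is the cone of tensors of rank at most one in $T^+\otimes T^-$.

By Luna's slice theorem \cite{Lun73}, translation by $x'\oplus x''$ induces a map $T^0\times K\to X$ which is \'etale near the origin, and there the preimage of $S$ is $T^0\times\{0\}$. So near the origin $\tX$ pulls back to $T^0\times\tK$, where $\tK$ is the blow-up of the vertex of $K$. This is the total space of $\O(-1,-1)$ on
$$D=\P(T^+)\times\P(T^-).$$
It follows that $Z$ is smooth, hence isomorphic to $U_2\times U_{n-2}$, and that $E^\circ\to Z$ is smooth with fiber $D$ over $z$. We write $h^+,h^-\in H^1(D,\Omega^1_D)$ for the Chern classes of $\O(1,0)$ and $\O(0,1)$.

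\begin{Lemma}\label{lem:line}
There is a line bundle $\cL$ on $E^\circ$ which restricts to $\O(e,0)$ on every fiber $D$.
\end{Lemma}
\begin{proof}
The spaces $T^\pm$ form vector bundles on $P_2\times P_{n-2}$. Their sum is the restriction of the normal bundle of $GL_n\cdot(P_2\times P_{n-2})$ in $\gl_n^m$. Let $I$ be the ideal of $S$. A function in $I$ vanishes on this subvariety, and by $\C^\times$-invariance it vanishes to second order. Its Hessian is a bilinear form on $T^+\times T^-$.

This defines an equivariant map from the pullback of $I/I^2$ to $(T^+\otimes T^-)^*$. By the local description above it is an isomorphism, and it identifies the pullback of $E^\circ$ with the fiber product of the bundles $\P(T^+)$ and $\P(T^-)$. The relative anticanonical bundle of $\P(T^+)$ is equivariant for $PGL_2\times PGL_{n-2}$, so it descends to $E^\circ$.
\end{proof}

\begin{Lemma}\label{lem:gamma}
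There is a class $\gamma\in H^1_\cdh(E,\Omega^1)$ whose restriction to the fiber over each $z\in Z$ is $f(z)h^+$.
\end{Lemma}
\begin{proof}
Let $E_1$ be a resolution of the closure of $E^\circ$ which is an isomorphism over $E^\circ$. Since $E_1$ is smooth, $\cL$ extends to it. The dominant map $E_1\to\overline Z$ lifts to the normalization $X_2\times X_{n-2}$, so $f$ is a regular function on $E_1$.

Let $E_2=\pi^{-1}(S')$ and let $E_{12}\subset E_1$ be its preimage, both reduced. The proper map $E_1\to E$ is an isomorphism over $E\setminus E_2$. So \eqref{eq:MV} gives an exact sequence
$$H^1_\cdh(E,\Omega^1)\to H^1(E_1,\Omega^1)\oplus H^1_\cdh(E_2,\Omega^1)\to H^1_\cdh(E_{12},\Omega^1).$$
By Lemma \ref{lem:f} the function $f$ vanishes on $E_{12}$. Hence the pair $(\frac1ef\cdot c_1(\cL),0)$ maps to zero, and we take $\gamma$ to be any lift of it.
\end{proof}

\subsection{Classes on the blow-up}

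Classes which are defined on all of $\tX$ are more constrained.

\begin{Proposition}\label{prop:trace}
For every $\alpha\in H^1_\cdh(\tX,\Omega^1)$ there is a covariant $c:\gl_n^m\to\gl_n$ with the following property. If $(x',x'')\in P_2\times P_{n-2}$ and the restriction of $\alpha$ to the corresponding fiber $D$ is $a^+h^++a^-h^-$, then
$$a^+-a^-=\tr'c(x'\oplus x'').$$
\end{Proposition}
\begin{proof}
Write $\rho:P\to U$ for the bundle $P_n\to U_n$ and set $G=PGL_n$. We identify $\ad P$ with its dual by the trace form. There is an exact sequence
$$0\to\Omega^1_U\to(\rho_*\Omega^1_P)^G\to\ad P\to0,$$
whose connecting map is, up to sign, pairing with the Atiyah class of $P$ \cite{Ati57}. The complement of $P$ in $\gl_n^m$ has codimension at least $(m-1)(n-1)\ge3$. Hence $H^1(P,\Omega^1_P)=0$ and the connecting map is onto. Moreover, sections of $\ad P$ extend to traceless covariants on $\gl_n^m$. So there is a traceless covariant $c$ such that $\alpha|_U$ is the pairing of $c$ with the Atiyah class of $P$. We normalize Atiyah classes so that for a line bundle they equal $c_1$.

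Now fix $(x',x'')$ and use the notation of Section \ref{sec:blowup}. Replace $K$ by a small neighborhood of its vertex and $\tK$ by the preimage of this neighborhood. We get a map $g:\tK\to\tX$ which identifies $D$ with the fiber over $z$ and sends $\tK\setminus D$ into $U$.

A point of $\tK$ consists of lines $\ell^\pm\subset T^\pm$ and a tensor $t\in\ell^+\otimes\ell^-$. Consider the vector bundle
$$\cM=(M'\otimes\ell^-)\oplus M''$$
on $\tK$. We make it a family of modules as follows. The diagonal blocks are $x'$ and $x''$, the upper right block is $t\in T^+\otimes\ell^-$, and the lower left block is given by the inclusion $\ell^-\subset T^-$. This family induces the map $\pi\circ g$. So over $\tK\setminus D$ the bundle $g^*P$ is the $PGL_n$-bundle associated with $\cM$.

The Atiyah class of $\cM$ is $c_1(\ell^-)$ times the projection onto the first summand. The covariant $c$ defines a traceless endomorphism of $\cM$ on all of $\tK$. Let $\varphi$ be the trace of its upper left block. By functoriality of Atiyah classes,
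$$\beta=g^*\alpha-\varphi\cdot c_1(\ell^-)\in H^1(\tK,\Omega^1)$$
vanishes on $\tK\setminus D$. Along $D$ the family is block triangular, so $\varphi|_D=\tr'c(x'\oplus x'')$.

The class $\beta$ comes from $H^1_D(\tK,\Omega^1)=H^0(\Omega^1(*D)/\Omega^1)$. Filter this sheaf by order of pole and use the conormal sequence of $D$. The graded pieces are $\Omega^1_D(-j,-j)$ and $\O_D(1-j,1-j)$ for $j\ge1$. The only one with nonzero sections is $\O_D$. So $H^1_D(\tK,\Omega^1)$ is spanned by the class of $D$, and $\beta|_D$ is a multiple of $h^++h^-$. Since
$$\beta|_D=a^+h^++(a^-+\varphi|_D)h^-,$$
we conclude that $a^+-a^-=\varphi|_D$.
\end{proof}

\subsection{Nonvanishing}

\begin{Proposition}\label{prop:nonzero}
We have $H^2_\cdh(X,\Omega^1)\ne0$. More precisely, the second cohomology sheaf of $\uO^1_X$ is nonzero at the origin.
\end{Proposition}
\begin{proof}
Applying \eqref{eq:MV} to $\pi$ gives an exact sequence
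$$H^1_\cdh(\tX,\Omega^1)\oplus H^1_\cdh(S,\Omega^1)\to H^1_\cdh(E,\Omega^1)\to H^2_\cdh(X,\Omega^1).$$
Suppose the class $\gamma$ of Lemma \ref{lem:gamma} maps to zero. Classes pulled back from $S$ vanish on the fibers of $\pi$. So some $\alpha\in H^1_\cdh(\tX,\Omega^1)$ restricts to $f(z)h^+$ over every $z\in Z$. By Proposition \ref{prop:trace} we get $f(x',x'')=\tr'c(x'\oplus x'')$ on the dense set $P_2\times P_{n-2}$. This contradicts Lemma \ref{lem:f}.

Since $X$ is affine, the second cohomology sheaf of $\uO^1_X$ is therefore nonzero. Its support is closed and stable under scaling the matrices, so it contains the origin.
\end{proof}

Theorem \ref{thm:main2} follows from this and Proposition \ref{prop:K}.

\begin{proof}[Proof of Corollary \ref{cor:bundles}]
Let $k$ be the rank of $F$ and $g$ the genus. By Luna's theorem (cf. \cite{Las96}), the moduli space at $F^{\oplus5}$ is \'etale locally isomorphic to $X_{m,5}$ at the origin, where $m=\dim\Ext^1(F,F)=k^2(g-1)+1\ge10$. The Du Bois complex commutes with \'etale pullback, so Proposition \ref{prop:nonzero} applies.
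\end{proof}

\section{General quivers}

We now prove Theorem \ref{thm:main1}. If (1) holds then the summand $N=0$ of \eqref{eq:sum} shows that $K_0(A_d)$ is generated by the free module. This gives (2).

\subsection{Disjoint cycles}

Assume (3) and fix $d$ and $N$. Condition (3) passes to full subquivers, so we may assume that all $d_i\ge1$. If a component $C_j$ is a vertex without arrows then $\Lambda_{d,N_j}(C_j)$ is concentrated in degree zero. Otherwise $C_j$ is an oriented cycle and Proposition \ref{prop:cyclic} applies. In both cases the degree zero part has a finite projective resolution.

Tensoring these resolutions shows that each algebra on the right side of Lemma \ref{lem:components} satisfies the hypothesis of Lemma \ref{lem:regular}. Hence the polynomial Schur bundles of degree $N$ give a basis of $K_0(\Lambda_{d,N})$. This proves (1).

\subsection{Intersecting cycles}

\begin{Lemma}\label{lem:local}
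Suppose $Q$ has a simple representation $M$ with $\dim\Ext^1(M,M)\ge9$, and let $d$ be the dimension vector of $M^{\oplus5}$. Then $K_0(A_d)$ and $K_0(\cC_d)$ have uncountable rank.
\end{Lemma}
\begin{proof}
The orbit of $M^{\oplus5}$ in $R_d$ is closed, with stabilizer $GL_5$ and normal space $\gl_5\otimes\Ext^1(M,M)$. By Luna's theorem $\Spec A_d$ at this point is \'etale locally isomorphic to $X_{m,5}$ at the origin, with $m\ge9$. Proposition \ref{prop:nonzero} gives $H^2_\cdh(\Spec A_d,\Omega^1)\ne0$. Now apply Proposition \ref{prop:K} and \eqref{eq:sum}.
\end{proof}

Suppose (3) fails, and let $C$ be a component with more arrows than vertices. Let $\chi$ be the Euler form of $C$ and $\epsilon_i$ the unit dimension vectors. We use a theorem of Le Bruyn and Procesi \cite[Thm. 4]{LBP90}. It says that a strongly connected quiver with more arrows than vertices has a simple representation of a given dimension vector $v$ with full support, provided that $\chi(v,\epsilon_i)\le0$ and $\chi(\epsilon_i,v)\le0$ for all $i$.

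These inequalities hold for $v=(3,\dots,3)$, because each vertex of $C$ has an incoming and an outgoing arrow. The resulting simple representation $M$, extended by zero to $Q$, satisfies
$$\dim\Ext^1(M,M)=1-\chi(v,v)\ge1+9.$$
By Lemma \ref{lem:local} both $K_0(A_{5v})$ and $K_0(\cC_{5v})$ have uncountable rank. So (2) fails, and the proof of Theorem \ref{thm:main1} is complete.

\section{Examples}

\subsection{One loop}

Take $d=2$ and $\mu=(a,b)$ with $b<0$ and $a+b=N$. The complex \eqref{eq:complex} is $\cE_{(a-1,b+1)}\to\cE_{(a,b)}$, and $F$ turns this map into an isomorphism. So every $F(\cE_\mu)$ is projective.

For $d=3$ the weight $\mu$ can occur more than once. Take $\mu=(2,-1,-1)$ and $N=0$. The terms $c=0$ and $c=1$ each contribute $\cE_\mu$ in degree zero, while $c=2$ contributes $\cE_{(1,0,-1)}$ in degree $-1$. Thus
$$F(\cE_{(1,0,-1)})\cong F(\cE_{(2,-1,-1)})^{\oplus2}.$$
This agrees with the ranks of these modules of covariants, which are the zero weight multiplicities $2$ and $1$.

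\subsection{Several loops}

For the quiver with $m\ge2$ loops, a simple module of dimension $k$ has a space of self-extensions of dimension $(m-1)k^2+1$. By Lemma \ref{lem:local} the group $K_0(\cC_d)$ has uncountable rank for $d=5$ if $m\ge9$, for $d=10$ if $m\ge3$, and for $d=15$ if $m\ge2$. In particular, the ring of invariants of two $15\times15$ matrices has projective modules which are not stably free. We have not determined the smallest dimensions in which this happens.

\appendix

\section{cdh cohomology and K-theory}\label{sec:cdh}

Let $k$ be a field of characteristic zero and $X$ a separated $k$-scheme of finite type. We write $H^q_\cdh(X,\Omega^p)$ for the cohomology of the cdh sheafification of $\Omega^p_{/k}$. It is contravariant in $X$, is a module over $\O(X)$, and depends only on $X_{\rm red}$. The following properties are standard (see \cite{CHW08,HJ14}).

\begin{enumerate}
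\item If $X$ is smooth then $H^q_\cdh(X,\Omega^p)=H^q(X,\Omega^p_X)$.
\item Suppose $X'\to X$ is proper and is an isomorphism over the complement of a closed subset $Y$. Let $Y'$ be the preimage of $Y$. Then there is a long exact sequence, with coefficients in $\Omega^p$,
\begin{equation}\label{eq:MV}
H^q_\cdh(X)\to H^q_\cdh(X')\oplus H^q_\cdh(Y)\to H^q_\cdh(Y')\to H^{q+1}_\cdh(X).
\end{equation}
\item The groups $H^q_\cdh(X,\Omega^p)$ are the hypercohomology of the Du Bois complex $\uO^p_X=R\varepsilon_*\Omega^p_{X_\bullet}$, where $\varepsilon:X_\bullet\to X$ is a hyperresolution. This complex has coherent cohomology. By flat base change it commutes with \'etale pullback and with extension of $k$.
\end{enumerate}

The link with K-theory is the following part of \cite[Thm. 1.2]{CHWW13}.

\begin{Theorem}\label{thm:CHWW}
Let $A=\Q\oplus A^1\oplus A^2\oplus\cdots$ be a finitely generated commutative graded $\Q$-algebra and $X=\Spec A$. Then
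$$H^2_\cdh(X,\Omega^1)\big/\,dH^2_\cdh(X,\O)$$
is a direct summand of $K_{-1}(A)$.
\end{Theorem}

For a $\Q$-algebra $A$ and a field $F\supset\Q$ we write $A_F=A\otimes_\Q F$.

\begin{Lemma}\label{lem:field}
Let $A$ be a finitely generated commutative $\Q$-algebra, and suppose $\xi\in K_{-1}(A)$ has infinite order. Then $K_{-1}(A_\C)\ne0$ and $K_0(A_\C)$ has uncountable rank.
\end{Lemma}
\begin{proof}
For fields $F\subset F'$ the kernel of $K_j(A_F)\to K_j(A_{F'})$ is torsion. Indeed, an element of the kernel dies over a finitely generated $F$-subalgebra of $F'$. So it dies over a finite extension of $F$, and we can apply the transfer. In particular $\xi$ has infinite order over every field.

Choose a transcendence basis $\Theta$ of $\C$ over $\Q$. By the definition of $K_{-1}$, for each $t\in\Theta$ there is a class $\xi_t\in K_0(A[t^{\pm1}])$ with boundary $\xi$. We claim that the images of these classes in $K_0(A_\C)$ are linearly independent.

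Suppose $\sum_{j=1}^sn_j\xi_{t_j}=0$ with the $t_j$ distinct. Put $t=t_1$, $F=\Q(t_2,\dots,t_s)$ and $B=A_F$. After multiplying by a positive integer the relation holds over $F(t)$. So it holds in $K_0(B[t^{\pm1},g^{-1}])$ for some $g\in F[t]$ with $g(0)\ne0$. Localization, excision and restriction of scalars \cite[Sect. 6 and 7]{TT90} give a residue map
$$K_0(B[t^{\pm1},g^{-1}])\to K_{-1}(B[t]\text{ on }(t))\to K_{-1}(B).$$
It kills classes coming from $B$, and on $K_0(B[t^{\pm1}])$ it agrees with the boundary up to sign. Hence $n_1\xi=0$ in $K_{-1}(B)$, so $n_1=0$. The same argument applies to each $n_j$.
\end{proof}

\begin{Proposition}\label{prop:K}
Let $Q$ be a quiver and $d$ a dimension vector with $H^2_\cdh(\Spec A_d,\Omega^1)\ne0$. Then $K_{-1}(A_d)\ne0$ and $K_0(A_d)$ has uncountable rank.
\end{Proposition}
\begin{proof}
The variety $\Spec A_d$ has rational singularities by Boutot's theorem \cite{Bou87}. So it is Du Bois \cite{Kov99}, which means that $\uO^0=\O$. Hence $H^2_\cdh(\Spec A_d,\O)=0$.

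We have $A_d=A_\C$, where $A$ is the graded ring of invariants defined over $\Q$. By property (3) we get $H^2_\cdh(\Spec A,\O)=0$ and $H^2_\cdh(\Spec A,\Omega^1)\ne0$. Theorem \ref{thm:CHWW} shows that $K_{-1}(A)$ contains a nonzero $\Q$-vector space. Now apply Lemma \ref{lem:field}.
\end{proof}

\end{document}
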